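\documentclass[11pt,leqno]{article}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\n}{\noindent}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}

\begin{document}

\title{A short proof of the similarity degree\\ characterization of nuclearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pisier proved that a $C^*$-algebra $A$ is nuclear iff its bounded homomorphisms
$u\colon A\to B(H)$ satisfy $\|u\|_{cb}\le K\|u\|^\alpha$ for some fixed $K$ and $\alpha<3$.
We derive the equality of the minimal and maximal tensor norms directly from this estimate,
using only the factorization of completely bounded maps, Tomita's theorem and elementary
von Neumann algebra theory. The main step is an average over the modular group.
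\end{abstract}

\bigskip
\n 2020 Math. Subject Classification: Primary 46L06. Secondary: 46L07, 46L10.
\bigskip

Kadison \cite{K} asked whether every bounded homomorphism $u$ from a $C^*$-algebra $A$ into
$B(H)$ is similar to a $*$-homomorphism. Haagerup \cite{H1} showed that the obstruction is
measured by the completely bounded (c.b.) norm
$\|u\|_{cb}=\sup_k\|u\otimes {\rm id}_{M_k}\|$: for unital $u$, this norm is the least condition
number $\|S\|\|S^{-1}\|$ of a similarity making $u$ a $*$-homomorphism. Pisier \cite{P1} then
introduced the similarity degree $d(A)$, the least $\alpha$ for which an estimate
$\|u\|_{cb}\le K\|u\|^\alpha$ holds for all $u$. A positive answer to Kadison's question has
recently been announced \cite{OAI}. We make no use of it.

A $C^*$-algebra $A$ is nuclear if, for every $C^*$-algebra $B$, the norms $\|\cdot\|_{\min}$ and
$\|\cdot\|_{\max}$ agree on the algebraic tensor product $A\otimes B$. The purpose of this note is
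to give a short proof of the following result.

\begin{thm}[Pisier \cite{P3}]\label{main}
For a $C^*$-algebra $A$, these three conditions are equivalent:
\begin{itemize}
\item[(i)] $A$ is nuclear.
\item[(ii)] For some $K$ and some $\alpha<3$, every bounded homomorphism $u\colon A\to B(H)$
satisfies $\|u\|_{cb}\le K\|u\|^\alpha$.
\item[(iii)] Every bounded homomorphism $u\colon A\to B(H)$ satisfies $\|u\|_{cb}\le\|u\|^2$.
\end{itemize}
\end{thm}

The implication (i) $\Rightarrow$ (iii) goes back to Bunce \cite{Bu} and Christensen \cite{Ch},
and we recall its proof at the end. The difficulty lies in (ii) $\Rightarrow$ (i). The proof in
\cite{P3} (see \cite{Oz} for a survey of the subject) combines five results:
\begin{itemize}
\item[(a)] the description of the degree as a length \cite{P1};
\item[(b)] a Grothendieck theorem for operator spaces \cite{JP,PS}, with a further argument to
remove its exactness hypothesis;
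\item[(c)] a row plus column decomposition inside a commutant;
\item[(d)] a criterion for injectivity \cite{P2,CS}, which rests on Haagerup's reduction to finite
von Neumann algebras in \cite{H3};
\item[(e)] the passage from injectivity of $A^{**}$ to nuclearity of $A$, due to Connes and
Choi--Effros \cite{Co,CE}.
\end{itemize}

We keep Pisier's test map and his way of factorizing it, but use none of these five results.
In place of (a) we write down a $5\times5$ matrix (Lemma \ref{hom}), and in place of (b) we
truncate a sum of Clifford matrices (Lemma \ref{cliff}). The main saving is that (c), (d) and (e)
are replaced together by Theorem \ref{crit}, whose proof treats all von Neumann algebras at once,
with no traces, crossed products or type decomposition. To our knowledge the averaging argument in
that proof is new. The four lemmas adapt known ideas, which are credited where they occur, and all
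four are proved in full.

\medskip
\n{\bf Notation.} Inner products are linear in the first variable, and representations are
$*$-homomorphisms. For $y_1,\dots,y_n\in B(H)$ we put, as in \cite{P2},
\[
\|(y_j)\|_{OH}=\Big\|\sum y_j\otimes\bar y_j\Big\|_{\min}^{1/2},
\]
where $\bar y$ is the operator $y$ acting on the conjugate Hilbert space. This quantity is
invariant under $*$-isomorphisms. We use two textbook theorems.

\smallskip
\n{\bf (F)} (\cite[Ch.~8]{Pa}) Let $w$ be a c.b.\ map from a subspace of a $C^*$-algebra $A$ into
$B(E)$. Then $w=\|w\|_{cb}\,V\pi(\cdot)W$ for some representation $\pi\colon A\to B(L)$ and some
contractions $W\colon E\to L$, $V\colon L\to E$.

\smallskip
\n{\bf (T)} (\cite[Ch.~VI]{T}) Let $N$ be a von Neumann algebra, and let $\xi$ be a unit vector
cyclic for both $N$ and $N'$. There are an antiunitary involution $J$ and an injective positive
self-adjoint operator $\Delta$, both fixing $\xi$, such that $JNJ=N'$,
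$\Delta^{is}N\Delta^{-is}=N$ for $s\in\bb R$, and
\[
J\Delta^{1/2}a\xi=a^*\xi\quad(a\in N),\qquad J\Delta^{-1/2}x\xi=x^*\xi\quad(x\in N').
\]
Moreover, $N'\xi$ is a core for $\Delta^{-1/2}$.

\smallskip
In the situation of (T) we identify $\bar b$ with $JbJ\in N'$. We let $\omega$ be the state on the
algebraic tensor product $N\otimes N'$ given by
\begin{equation}\label{omega}
\omega(a\otimes\bar b)=\langle a\bar b\xi,\xi\rangle=\langle\Delta^{1/2}a\xi,b\xi\rangle ,
\end{equation}
and we let $\cl P$ be the set of finite sums $\sum a_j\otimes\bar a_j$ with $a_j\in N$. This is a
convex cone, closed under products and adjoints, on which $\omega\ge0$.

The first lemma comes from Haagerup's work on self-polar forms (see \cite[Ch.~23]{P4}). The second
half of its proof is Woronowicz's maximality argument \cite{W}.

\begin{lem}\label{polar}
If $\omega(t)\le\|t\|_{\min}$ for all $t\in\cl P$, then $|\omega(t)|\le\|t\|_{\min}$ for all
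$t\in N\otimes N'$.
\end{lem}

\begin{proof}
The function $z\mapsto\inf_{t\in\cl P}(\|z+t\|_{\min}-\omega(t))$ on $N\otimes_{\min}N'$ is
sublinear and lies between $-\|z\|_{\min}$ and $\|z\|_{\min}$. Its value at $-t$ is at most
$-\omega(t)$ for $t\in\cl P$. By Hahn--Banach there is therefore a functional $f$ of norm at most
$1$ with ${\rm Re}\,f\ge\omega$ on $\cl P$. Since $1\in\cl P$, $f$ is a state. The flip
$a\otimes\bar b\mapsto b\otimes\bar a$ extends to a conjugate-linear $*$-automorphism of
$N\otimes_{\min}N'$. Averaging $f$ with the conjugate of its flip, we may assume that the form
$[a,b]=f(a\otimes\bar b)$ is Hermitian.

Put $(a,b)=\omega(a\otimes\bar b)$, an inner product on $N$. The form $[a,b]-(a,b)$ is positive
semidefinite and vanishes at $a=b=1$. By Cauchy--Schwarz, $[a,1]=(a,1)=\langle a\xi,\xi\rangle$
for all $a$. So for $0\le b\le1$ the positive functional $a\mapsto[a,b]$ is dominated by the vector
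state of $\xi$, and hence equals $a\mapsto\langle ax\xi,\xi\rangle$ for a unique $x\in N'$ with
$0\le x\le 1$. By linearity we obtain a positive unital, hence contractive, map $T\colon N\to N$
such that
\[
[a,b]=(a,Tb)=(Ta,b).
\]
If $(a,a)=1$, Cauchy--Schwarz gives $(a,T^ka)^2\le(a,T^{2k}a)$. Therefore
\[
[a,a]^{2^m}\le(a,T^{2^m}a)\le\|a\|^2\qquad\text{for all }m,
\]
and so $[a,a]\le1$. The two forms thus agree on the diagonal, and $\omega=f$ by polarization.
\end{proof}

We come to the central step.

\begin{thm}\label{crit}
Let $M\subset B(H)$ be a von Neumann algebra. Suppose there is a constant $C$ such that, for all
$n$, all self-adjoint $x_1,\dots,x_n\in M$, all $y_1,\dots,y_n\in M'$ and all $\eta\in H$,
\begin{equation}\label{hyp}
\Big|\sum\langle x_jy_j\eta,\eta\rangle\Big|
\le C\,\Big\|\sum x_j^2\Big\|^{1/2}\,\|(y_j)\|_{OH}\,\|\eta\|^2 .
\end{equation}
Then $\|\sum x_jy_j\|\le\|\sum x_j\otimes y_j\|_{\min}$ for all finite families $x_j\in M$,
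$y_j\in M'$.
\end{thm}

\begin{proof}
It is enough to show, for each unit vector $\xi$, that $x\otimes y\mapsto\langle xy\xi,\xi\rangle$
is contractive for the minimal norm, since we can then evaluate this functional at $t^*t$.

We may assume that $\xi$ is cyclic for both $M$ and $M'$. Indeed, let $p\in M$ and $q\in M'$ be the
projections onto the closures of $M'\xi$ and $M\xi$, and let $e=pq$. On $eH$, the algebras $eMe$
and $eM'e$ are each other's commutants, and $\xi$ is cyclic for both. Restriction to $eH$ is a
$*$-isomorphism of $qM'q$ onto $eM'e$: it is injective because an element of $M'$ that kills $\xi$
kills $M\xi$. Likewise $pMp\simeq eMe$. So the compressed pair inherits \eqref{hyp}. Finally,
compression is completely contractive, and
$\langle xy\xi,\xi\rangle=\langle(exe)(eye)\xi,\xi\rangle$ because $y\xi\in pH$ and
$x^*\xi\in qH$.

We now apply (T) to $N=M'$. Fix $y_1,\dots,y_n\in N$. Let $x_j\in M$ be self-adjoint with
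$\sum\|x_j\xi\|^2\le1$, and put
\[
g=\Big(1+\sum x_j^2\Big)^{1/2},\qquad z_j=g^{-1}x_jg^{-1}.
\]
Then $\sum z_j^2\le1$, $\|g\xi\|^2\le2$ and
$\langle x_jy_j\xi,\xi\rangle=\langle z_jy_jg\xi,g\xi\rangle$. Hence \eqref{hyp} gives
$|\sum\langle x_jy_j\xi,\xi\rangle|\le2C\|(y_j)\|_{OH}$. By homogeneity, and by taking real and
imaginary parts, we get for arbitrary $x_j\in M$
\[
\Big|\sum\langle y_j\xi,x_j^*\xi\rangle\Big|
\le2C\|(y_j)\|_{OH}\Big(\sum\|x_j^*\xi\|^2+\|x_j\xi\|^2\Big)^{1/2}.
\]
In terms of $\zeta_j=x_j^*\xi$, this reads
\[
\Big|\sum\langle y_j\xi,\zeta_j\rangle\Big|
\le2C\|(y_j)\|_{OH}\Big(\sum\|\zeta_j\|^2+\|\Delta^{-1/2}\zeta_j\|^2\Big)^{1/2}.
\]
As $M\xi$ is a core, the same holds for all $\zeta_j$ in the domain of $\Delta^{-1/2}$. For
$\zeta_j=\Delta(1+\Delta)^{-1}y_j\xi$ the two sums are equal, and we find
\begin{equation}\label{res}
\sum\big\langle\Delta(1+\Delta)^{-1}y_j\xi,y_j\xi\big\rangle\le4C^2\|(y_j)\|_{OH}^2 .
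\end{equation}

The point is that the left side of \eqref{res} is an average of states. For $s\in\bb R$ put
\[
\omega_s(a\otimes\bar b)=\langle\Delta^{is}a\Delta^{-is}\,\bar b\,\xi,\xi\rangle
=\langle\Delta^{1/2+is}a\xi,b\xi\rangle .
\]
This is a vector state of a representation of $N\otimes N'$, and $\omega_0=\omega$. The classical
Fourier integral
\[
\frac{2\lambda}{1+\lambda}=\int_{\bb R}\lambda^{1/2+is}\,d\mu(s)\quad(\lambda>0),\qquad
d\mu(s)=\frac{ds}{\cosh\pi s},
\]
together with the spectral theorem, turns \eqref{res} into
\begin{equation}\label{avg}
\int\omega_s(t)\,d\mu(s)\le8C^2\|t\|_{\min}\qquad(t\in\cl P).
\end{equation}
If $t\in\cl P$, then $(t^*t)^m\in\cl P$ too. Since $\omega_s$ is a state,
$|\omega_s(t)|^{2m}\le\omega_s((t^*t)^m)$. So \eqref{avg} yields
\[
\Big(\int|\omega_s(t)|^{2m}\,d\mu(s)\Big)^{1/2m}\le(8C^2)^{1/2m}\,\|t\|_{\min}.
\]
The function $s\mapsto\omega_s(t)$ is continuous, and $\mu$ is a probability measure with full
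support. As $m\to\infty$, the left side therefore tends to $\sup_s|\omega_s(t)|$. In particular
$\omega(t)\le\|t\|_{\min}$ on $\cl P$, and Lemma \ref{polar} finishes the proof.
\end{proof}

\begin{rem}
The kernel $1/\cosh\pi s$ is familiar from proofs of Tomita's theorem, and the removal of a
constant by taking powers is used for finite algebras in \cite[Lemma 2.2]{H3}. Here the powers
remove both the constant and the average over $s$. This is why no reduction to the finite case is
needed.
\end{rem}

It remains to derive \eqref{hyp} from condition (ii). The next lemma is an explicit form of the
case of \cite[Th.~4.2]{P1} that concerns us. The subquotient in its proof is a semi-invariant
subspace in the sense of Sarason.

\begin{lem}\label{hom}
Let $E,F$ be Hilbert spaces and $w\colon A\to B(E)$ a c.b.\ map. Suppose that
\[
w(ab)=v_1(a)v_2(b)\qquad(a,b\in A)
\]
for some linear contractions $v_1\colon A\to B(F,E)$ and $v_2\colon A\to B(E,F)$. If
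$1\le c^3\le\|w\|_{cb}$, then $A$ has a homomorphism $u$ into some $B(H)$ with
\[
\|u\|\le c+4\quad\text{and}\quad\|u\|_{cb}\ge c^3 .
\]
In particular, if $A$ satisfies {\rm(ii)}, then $\|w\|_{cb}\le K'$ for a constant $K'$ depending
only on $K$ and $\alpha$.
\end{lem}

\begin{proof}
Scaling down $w$ and $v_1$, we may assume $\|w\|_{cb}=c^3$. An approximate unit shows that
$\|w\|\le1$. Write $w=c^3V\pi(\cdot)W$ as in (F), and define on
$E\oplus F\oplus L\oplus L\oplus E$
\[
\sigma(a)=\begin{pmatrix}
0&v_1(a)&cV\pi(a)&0&w(a)\\
0&0&0&0&v_2(a)\\
0&0&\pi(a)&c\pi(a)&0\\
0&0&0&0&c\pi(a)W\\
0&0&0&0&0
\end{pmatrix}.
\]
The three entries carrying a factor $c$ lie in distinct rows and columns, so $\|\sigma\|\le c+4$.
Let $T$ be the inclusion of the last summand and $S$ the projection onto the first. Then
\begin{equation}\label{word}
S\sigma(a_1)\cdots\sigma(a_m)T=w(a_1\cdots a_m)\qquad(m\ge1).
\end{equation}
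Indeed, the left side is $w(a_1)$ for $m=1$, it is $v_1(a_1)v_2(a_2)$ for $m=2$, and it is
$c^3V\pi(a_1)\cdots\pi(a_m)W$ for $m\ge3$.

Let $\cl E$ be the closed span of the ranges of the operators $\sigma(a_1)\cdots\sigma(a_m)T$,
$m\ge0$. Let $\cl F\subset\cl E$ consist of the vectors killed by every
$S\sigma(a_1)\cdots\sigma(a_m)$, $m\ge0$. Both subspaces are invariant under $\sigma(A)$, and by
\eqref{word} the operator $\sigma(ab)-\sigma(a)\sigma(b)$ maps $\cl E$ into $\cl F$. So $\sigma$
induces a homomorphism $u$ on the Hilbert space $\cl E/\cl F$, with $\|u\|\le c+4$. The maps $S,T$
induce contractions $\tilde S,\tilde T$ with $w=\tilde Su(\cdot)\tilde T$, whence
$\|u\|_{cb}\ge c^3$.

In (ii) we may take $\alpha\ge0$, since a nonzero bounded homomorphism on $A$ has norm at least
$1$. Then $c^3\le K(c+4)^\alpha$, which bounds $c$ because $\alpha<3$.
\end{proof}

\n{\bf Notation.} Given $n$, let $d=2^n$ and let $\tau$ be the normalized trace on $M_d$. The
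matrices
\[
\gamma_j=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(j-1)}\otimes
\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes I^{\otimes(n-j)}\qquad(1\le j\le n)
\]
are real and symmetric, and $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$. Consequently
\begin{equation}\label{mom}
\tau(\gamma_i\gamma_j)=\delta_{ij},\qquad
\tau(\gamma_i\gamma_j\gamma_k\gamma_l)
=\delta_{ij}\delta_{kl}-\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}.
\end{equation}

The following lower bound for a c.b.\ norm uses the truncation method of Haagerup and Musat
\cite{HM}.

\begin{lem}\label{cliff}
Let $\varphi_1,\dots,\varphi_n$ be bounded functionals on a unital $C^*$-algebra $M$, and let
$w(x)=\sum\varphi_j(x)\gamma_j$. Then for all self-adjoint $x_1,\dots,x_n\in M$,
\[
\Big|\sum\varphi_j(x_j)\Big|\le2\|w\|_{cb}\,\Big\|\sum x_j^2\Big\|^{1/2}.
\]
\end{lem}

\begin{proof}
Let $\bb E={\rm id}\otimes\tau\colon M\otimes M_d\to M$. For self-adjoint $Z\in M\otimes M_d$, the
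coefficients $Z_j=\bb E(Z(1\otimes\gamma_j))$ are self-adjoint, and
\begin{equation}\label{coef}
\sum Z_j^2\le\bb E(Z^2),\qquad\Big|\sum\varphi_j(Z_j)\Big|\le\|w\|_{cb}\|Z\| .
\end{equation}
The first inequality follows by expanding $\bb E((Z-\sum Z_j\otimes\gamma_j)^2)\ge0$. The second
holds because $\sum\varphi_j(Z_j)=\langle(w\otimes{\rm id})(Z)\Omega,\Omega\rangle$ for the unit
vector $\Omega=d^{-1/2}\sum_{p=1}^d e_p\otimes e_p$.

Let $\theta<\infty$ be the supremum of $|\sum\varphi_j(x_j)|$ over all self-adjoint $n$-tuples with
$\sum x_j^2\le1$. For such a tuple put $X=\sum x_j\otimes\gamma_j$. By \eqref{mom},
\[
\bb E(X^4)=\sum_{i,j}x_i^2x_j^2-\sum_{i,j}x_ix_jx_ix_j+\sum_{i,j}x_ix_j^2x_i\le3,
\]
since each sum has norm at most $1$ (for the middle one, use Cauchy--Schwarz and the last one).
Write $X=Y+Z$, where $Y$ is obtained by applying the function $s\mapsto\max(-1,\min(1,s))$ to $X$.
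Then $\|Y\|\le1$. Since $(|s|-1)_+\le s^2/4$, we also have $\bb E(Z^2)\le3/16\le1/4$. Now
$x_j=Y_j+Z_j$, so \eqref{coef} gives $|\sum\varphi_j(x_j)|\le\|w\|_{cb}+\theta/2$. Thus
$\theta\le2\|w\|_{cb}$.
\end{proof}

The last lemma is a standard property of the space $OH$ (see \cite{P2}), based on Haagerup's
Cauchy--Schwarz inequality \cite{H3}. The decomposition takes place in $B(H)$, with no further
constraint on the summands.

\begin{lem}\label{dec}
If $y_1,\dots,y_n\in B(H)$ and $\|(y_j)\|_{OH}\le1$, then $y_j=r_j+s_j$ with $r_j,s_j\in B(H)$,
$\sum r_j^*r_j\le1$ and $\sum s_js_j^*\le1$.
\end{lem}

\begin{proof}
We claim that $e_{1j}\oplus e_{j1}\mapsto y_j$ defines a complete contraction on a subspace of
$M_n\oplus M_n$. This means that $\|\sum z_j\otimes y_j\|\le1$ whenever $z_j\in M_k$ satisfy
$\sum z_j^*z_j\le1$ and $\sum z_jz_j^*\le1$. Take two unit vectors of $\bb C^k\otimes H$ in Schmidt
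form, $\zeta=\sum\lambda_pg_p\otimes h_p$ and $\zeta'=\sum\mu_qg'_q\otimes h'_q$. By
Cauchy--Schwarz,
\[
\Big|\sum_j\langle(z_j\otimes y_j)\zeta,\zeta'\rangle\Big|^2\le
\Big(\sum_{j,p,q}\lambda_p\mu_q|\langle z_jg_p,g'_q\rangle|^2\Big)
\Big(\sum_{j,p,q}\lambda_p\mu_q|\langle y_jh_p,h'_q\rangle|^2\Big).
\]
The first factor is at most $1$, since $\lambda_p\mu_q\le(\lambda_p^2+\mu_q^2)/2$. The second is
the coefficient of $\sum y_j\otimes\bar y_j$ at the unit vectors
$\sum\lambda_ph_p\otimes\bar h_p$ and $\sum\mu_qh'_q\otimes\bar h'_q$, so it is at most $1$ too.
This proves the claim.

By (F), $y_j=V\pi(e_{1j}\oplus e_{j1})W$ with $V,W$ contractive. Take
$r_j=V\pi(e_{1j}\oplus0)W$ and $s_j=V\pi(0\oplus e_{j1})W$. The required bounds follow from
$\sum e_{j1}e_{1j}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (iii) implies (ii).

\smallskip
(ii) $\Rightarrow$ (i). Let $\pi\colon A\to B(H)$ be a nondegenerate representation and let
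$M=\pi(A)''$. We verify \eqref{hyp}. Fix a unit vector $\eta$ and $y_1,\dots,y_n\in M'$ with
$\|(y_j)\|_{OH}\le1$. Following \cite{P3}, but with Clifford matrices as coefficients, define
\[
w\colon M\to M_d,\qquad w(x)=\sum\langle xy_j\eta,\eta\rangle\gamma_j .
\]
This map has finite rank, so it is c.b.

For $h,h_1,\dots,h_n\in H$, define operators from $\bb C^d$ to $H\otimes\bb C^d$ by
\[
\Lambda(h)k=h\otimes k,\qquad\Gamma((h_j))k=\sum h_j\otimes\gamma_jk .
\]
The positive matrix $\Gamma((h_j))^*\Gamma((h_j))=\sum_{i,j}\langle h_j,h_i\rangle\gamma_i\gamma_j$
and its transpose add up to $2\sum\|h_j\|^2\,I$. Hence $\|\Gamma((h_j))\|^2\le2\sum\|h_j\|^2$.

Write $y_j=r_j+s_j$ as in Lemma \ref{dec}. For $a,b\in M$ we have $aby_j=ar_jb+as_jb$, and
therefore
\[
w(ab)=\begin{pmatrix}\Lambda(a^*\eta)^*&\ \Gamma((s_j^*a^*\eta))^*\end{pmatrix}
\begin{pmatrix}\Gamma((r_jb\eta))\\ \Lambda(b\eta)\end{pmatrix}.
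\]
The row is linear in $a$, with norm at most $\sqrt3\|a\|$. The column is linear in $b$, with norm
at most $\sqrt3\|b\|$. By Lemma \ref{hom}, $\|w\circ\pi\|_{cb}\le3K'$. Since $w$ is normal,
Kaplansky's density theorem gives $\|w\|_{cb}\le3K'$. Lemma \ref{cliff} now yields \eqref{hyp}
with $C=6K'$.

Let $\rho$ be a representation of another $C^*$-algebra $B$ that commutes with $\pi$. Then
$\rho(B)\subset M'$, so by Theorem \ref{crit}
\[
\Big\|\sum\pi(a_j)\rho(b_j)\Big\|\le\Big\|\sum\pi(a_j)\otimes\rho(b_j)\Big\|_{\min}
\le\Big\|\sum a_j\otimes b_j\Big\|_{\min}.
\]
The supremum of the left side over all $(\pi,\rho)$ is the maximal norm. Thus $A$ is nuclear.

\smallskip
(i) $\Rightarrow$ (iii). This is the classical averaging argument. If $A$ has no unit, extend $u$
to the unitization, which is again nuclear, by sending $1$ to a weak operator cluster point of
$u(e_\nu)$, where $(e_\nu)$ is an approximate unit. This gives a homomorphism of the same norm. So
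we may assume that $A$ is unital.

By Haagerup's theorem \cite[Th.~3.1]{H2} (see \cite[Lemma 3.1]{CSSWW}), there is a net of convex
combinations $D=\sum\lambda_i\,a_i^*\otimes a_i$, with $a_i\in A$ and $\|a_i\|\le1$, such that
$\sum\lambda_ia_i^*a_i\to1$, and $xD-Dx\to0$ in the projective norm for every $x\in A$. Along an
ultrafilter refining this net, put
\[
(h,k)_u=\lim\sum\lambda_i\langle u(a_i)h,u(a_i)k\rangle\qquad(h,k\in H).
\]
Applying the bilinear form $(a,b)\mapsto\langle u(b)h,u(a^*)k\rangle$ to $xD-Dx$, we get
$(u(x)h,k)_u=(h,u(x^*)k)_u$. So $u$ induces a representation $\pi$ on the associated Hilbert space
$H_u$. The canonical map $W\colon H\to H_u$ has norm at most $\|u\|$. Since
$u(1)h=\lim\sum\lambda_iu(a_i^*)u(a_i)h$, we have $\|u(1)h\|\le\|u\|\,\|Wh\|$. Hence $u(1)=VW$ with
$\|V\|\le\|u\|$. It follows that $u=V\pi(\cdot)W$, and $\|u\|_{cb}\le\|u\|^2$.
\end{proof}

\begin{rem}
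Condition (ii) was used only to bound $\|w\|_{cb}$ in Lemma \ref{hom}. The proof therefore shows
that if $A$ is not nuclear, then for every $c\ge1$ there is a homomorphism $u$ on $A$ with
$\|u\|\le c+4$ and $\|u\|_{cb}\ge c^3$.
\end{rem}

\begin{rem}
When $A$ is unital, it suffices to assume (ii) for unital homomorphisms. In the proof of Lemma
\ref{hom}, take $Tk=(w(1)k,0,0,0,k)$ instead. Then \eqref{word} holds for $m=0$ as well, so $u$ is
unital, and $\|u\|_{cb}\ge c^3/\sqrt2$.
\end{rem}

We close with a by-product. A von Neumann algebra $N\subset B(H)$ is semidiscrete iff the product
map $N'\otimes N\to B(H)$ is contractive for the minimal norm \cite{EL}. Theorem \ref{crit} gives
in one step two known results: injective von Neumann algebras are semidiscrete \cite{Co,CE}, and a
c.b.\ projection suffices for this conclusion \cite{CS,P2}.

\begin{cor}
If there is a c.b.\ projection $P$ of $B(H)$ onto a von Neumann algebra $N\subset B(H)$, then $N$
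is semidiscrete.
\end{cor}

\begin{proof}
Let $y_j\in N$ satisfy $\|(y_j)\|_{OH}\le1$, and write $y_j=r_j+s_j$ as in Lemma \ref{dec}. The
column $(Pr_j)$ and the row $(Ps_j)$ have norm at most $\|P\|_{cb}$. So for self-adjoint
$x_j\in N'$,
\[
\Big\|\sum x_jy_j\Big\|\le\Big\|\sum x_jP(r_j)\Big\|+\Big\|\sum P(s_j)x_j\Big\|
\le2\|P\|_{cb}\Big\|\sum x_j^2\Big\|^{1/2}.
\]
Now apply Theorem \ref{crit} to $M=N'$.
\end{proof}

\end{document}
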